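# Quasi-Hamiltonian manifolds of cohomogeneity one for all compact connected Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop and Paulus classified compact quasi-Hamiltonian manifolds of cohomogeneity one for simply connected groups. We extend the classification to every compact connected Lie group, every twist and every invariant scalar product. In this generality both existence and uniqueness can fail. We determine exactly when existence fails and count the manifolds in all other cases. We also extend Knop's classification of multiplicity free manifolds of arbitrary rank, in explicit form, to all compact connected semisimple groups.

## 1. Introduction

Let $K$ be a compact connected Lie group with an automorphism $\tau$. Fix a scalar product on $\mathfrak k$ invariant under $K$ and $\tau$. A *quasi-Hamiltonian manifold* is a $K$-manifold $M$ with an invariant 2-form and a momentum map $m:M\to K$, equivariant for $g*h=gh\tau(g)^{-1}$, which satisfy the axioms of [AMM] (see [K24, Mei] for the twist). The axioms are local, lift to covering groups, and are unchanged when $m$ is multiplied by a central element.

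$M$ is *multiplicity free* if its symplectic reductions are zero-dimensional. Cohomogeneity one means $\dim M/K=1$. It is equivalent to being multiplicity free of rank one [KP, Lemma 2.1].

**Previous results.** Building on Losev [L1], Knop classified compact multiplicity free Hamiltonian manifolds by a polytope and a lattice [K11]. He proved the quasi-Hamiltonian analogue for simply connected $K$ [K24]. Knop and Paulus [KP] made this explicit in cohomogeneity one. They list the primitive diagrams and show that each gives a unique quasi-Hamiltonian manifold. They realize non-primitive diagrams when the affine root system is irreducible, and leave the reducible case open. Paulus and Van Steirteghem [PVS] treat surjective momentum maps, again for simply connected groups. Mol [Mol] classifies multiplicity free actions of regular proper symplectic groupoids, which covers the case where $K$ is a torus.

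**New results.** We remove the hypothesis of simple connectivity. A new invariant appears, namely a subgroup $D$ of the group of $\tau$-coinvariants of $\pi_1(K)$.

- Theorem A classifies the manifolds of cohomogeneity one for all $(K,\tau)$. Proposition 2 settles the reducible case left open in [KP].
- Theorem B reduces the classification in every rank, for all $(K,\tau)$, to the cohomology of $D$.
- Theorem C solves that problem explicitly in every rank when $D$ is finite, in particular for all semisimple $K$.

For infinite $D$ and rank at least two, we do not evaluate the obstruction class of Theorem B.

We use the local theory of Knop and Losev, Knop's gerbe argument, and the tables of [KP]. Passing to the universal cover is a standard device [Kr, §4.5]. The resulting descent problem is analogous to Galois descent for spherical varieties [BG].

## 2. Statement of the results

### The alcove and its symmetries

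Let $\tilde K=K_{sc}\times\mathfrak z$ be the universal cover of $K$, where $\mathfrak z$ is the centre of $\mathfrak k$. Put
$$\Pi=\ker(\tilde K\to K),\qquad \Omega=\Pi/\{\pi\tau(\pi)^{-1}:\pi\in\Pi\}.$$
Changing $\tau$ by an inner automorphism gives an equivalent problem. So we assume that $\tau$ is a diagram automorphism on $K_{sc}$.

We recall the description of twisted conjugacy classes [K24, §2.2]. Let $\mathfrak a$ be a Cartan subalgebra of $\mathfrak k^\tau$, and put $\theta_x=\mathrm{Ad}(\exp x)\circ\tau$ for $x\in\mathfrak a$. For a non-constant affine function $\alpha$ on $\mathfrak a$, with gradient $\bar\alpha$, put
$$\mathfrak g_\alpha=\{\xi\in\mathfrak k_{\mathbb C}:\theta_x\xi=e^{2\pi i\alpha(x)}\xi\ \text{ for all }x\in\mathfrak a\}.$$
The $\alpha$ with $\mathfrak g_\alpha\ne0$ form an affine root system, and for these $\dim\mathfrak g_\alpha=1$.

Fix an alcove $\mathcal A$, with set of simple roots $S$. It is the product of $\mathfrak z^\tau$ and one simplex for each component $C$ of $S$. Define $n_\alpha>0$ by $\sum_{\alpha\in C}n_\alpha\alpha=1$.

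The exponential map identifies $\mathcal A$ with the space of twisted conjugacy classes of $\tilde K$. The stabilizer of $\exp x$ is connected and has simple roots $S(x)=\{\alpha\in S:\alpha(x)=0\}$. Its quotient $K_x$ by $\Pi^\tau$ is compact, with maximal torus $T=\exp(\mathfrak a)/\Pi^\tau$. Let $\Xi\subset\mathfrak a$ be the character lattice of $T$.

Consider the pairs $(g,\pi)\in\tilde K\times\Pi$ for which there is an isometry $\gamma$ of $\mathfrak a$ with
$$\gamma\mathcal A=\mathcal A,\qquad \pi\,(g*\exp y)=\exp(\gamma y)\quad\text{for all }y\in\mathfrak a.\tag{1}$$
They form a group. Let $\mathcal N$ be its quotient by the central subgroup of pairs $(\pi^{-1},\pi\tau(\pi)^{-1})$. Choose $e_\alpha\in\mathfrak g_\alpha$ with $\|e_\alpha\|^2=n_\alpha$ for $\alpha\in S$. Let $\mathcal C\subset\mathcal N$ be the subgroup for which $\mathrm{Ad}(g)$ permutes the $e_\alpha$.

**Lemma 1.** *The group $\mathcal C$ is abelian and maps onto $\Omega$. The sequence $1\to T\to\mathcal N\to\Omega\to1$ is exact. Formula (1) defines a proper action of $\Omega$ on $\mathcal A$, which permutes $S$ and translates $\mathfrak z^\tau$.*

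The group $J=\mathcal C\cap T$ is the common kernel of the characters $\bar\alpha$. For a subgroup $D\subset\Omega$, a subscript $D$ denotes the preimage of $D$, as in $\mathcal N_D$ and $\mathcal C_D$.

### The invariants

Let $P\subset\mathcal A$ be closed, convex and locally polyhedral, and let $\Lambda\subset\Xi$ be a subgroup. The pair $(P,\Lambda)$ is *spherical* if for every $x\in P$ there is a smooth affine spherical $K_x^{\mathbb C}$-variety $Z_x$ whose weight monoid generates the cone $\mathbb R_{\ge0}(P-x)$ and the group $\Lambda$. This *local model* is unique [L1].

A triple $(P,\Lambda,D)$ is *admissible* if $(P,\Lambda)$ is spherical, the subgroup $D\subset\Omega$ preserves $P$ and $\Lambda$, and $P/D$ is compact.

From now on $M$ is compact, connected and multiplicity free. A *marking* of $M$ is a connected component $N$ of the fibre product $M\times_K\tilde K$. The group $\Omega$ permutes the markings transitively. Hence isomorphism classes of manifolds are the $\Omega$-orbits of isomorphism classes of marked manifolds.

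In §5 we attach an admissible triple to each marked manifold. Here $P$ and $\Lambda$ are the momentum image and the lattice of $N$, and $D$ is the stabilizer of $N$. One has $M/K\cong P/D$. Let $\mathcal M(P,\Lambda,D)$ be the set of isomorphism classes of marked manifolds with a given triple.

### Cohomogeneity one

Here $\dim P=1$ and $\Lambda=\mathbb Z\omega$. Since $P/D$ is compact, $P$ is a line or a segment $[X_1,X_2]$, where $X_2=X_1+\ell\omega$ and $\ell>0$.

For a segment, let $S^c$ be the set of simple roots that vanish nowhere on $P$. The sets $S(X_1)$ and $S(X_2)$ consist of the $\alpha\notin S^c$ with $\langle\bar\alpha,\omega\rangle\ge0$ and $\le0$, respectively. So sphericity depends only on $(S^c,\omega)$.

The combinatorial classification of [KP] says that the segment is spherical exactly in the following case. The components of $S\setminus S^c$ not orthogonal to $\omega$ carry a diagram of [KP, Table 8.3] whose two local models have weights $\omega$ and $-\omega$. Call such a pair $(S^c,\omega)$, with $0\ne\omega\in\Xi$, *tabulated*. For each component $C$ of $S$ put
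$$\|\omega\|_C=\tfrac12\sum_{\alpha\in C}n_\alpha|\langle\bar\alpha,\omega\rangle|.$$

**Proposition 2.** *The spherical pairs with $P$ a line are the pairs $(x+\mathbb R\omega,\mathbb Z\omega)$ with $x\in\mathcal A$ and $0\neq\omega\in\Xi\cap\mathfrak z^\tau$.*

*The segments with a given tabulated pair correspond, up to translation by $\mathfrak z^\tau$, to the positive solutions $\big(\ell,(u_\alpha)_{\alpha\in S^c}\big)$ of*
$$\sum_{\alpha\in C\cap S^c}n_\alpha u_\alpha=1-\ell\,\|\omega\|_C\qquad\text{for all components }C.$$
*Solutions exist if every component meets $S^c$. Otherwise they exist if and only if the components missing $S^c$ are exactly those where $\|\omega\|_C$ is maximal, and this maximum is positive.*

The local model at $X_i$ is one of those in [KP, Table 8.2]. Define $k_i$ as follows.

| local model | types | $k_i$ |
|---|---|---|
| vector space | $\mathbf a_n,\ \mathbf c_n$ | $0$ |
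| complexified sphere | $a_1,\ b_n,\ \frac12d_n,\ g_2,\ \frac12b_3'$ | $2$ |
| complexified projective space | all others | $1$ |

Put $k=\gcd(k_1,k_2)$ for a segment, and $k=0$ for a line. Let $D_0\subset D$ be the pointwise stabilizer of $P$, which is finite. Write $D^j=\{d^j:d\in D\}$.

**Theorem A.** *Let $K$ and $\tau$ be arbitrary, and let $(P,\mathbb Z\omega,D)$ be admissible with $\dim P=1$. There is no manifold with this triple in the following two cases.*

- **(E1)** *Either $k=2$, or $k=0$ and $D$ reverses $P$; and in addition $\omega(c^2)=-1$ for some $c\in\mathcal C_D$ with $c^2\in T$.*
- **(E2)** *The diagram is $\mathsf A^{(2)}_{2n-1}(a_3c)$ with $n\ge4$, or $\mathsf D^{(2)}_{n+1}(ad)$ with $n\ge4$ even; and $D$ acts non-trivially on this diagram.*

*In all other cases*
$$|\mathcal M(P,\mathbb Z\omega,D)|=\begin{cases}[D_0:D_0^{\,k}]&\text{if $D$ preserves the orientation of $P$,}\\ [D_0:D_0^{\,k}D^2]&\text{if $D$ reverses $P$.}\end{cases}$$
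*Neither exception occurs if $\tau=1$, and (E1) does not occur if $K$ is simple.*

The effect of forgetting the marking is determined at the end of §7. Section 8 shows that both exceptions occur. For simply connected $K$ we have $\Omega=1$, and we recover the existence and uniqueness statement of [KP].

### Arbitrary rank

For $\lambda\in\Lambda$, let $f_\lambda$ be a rational Borel eigenfunction of weight $\lambda$ on $Z_x$. The $\lambda$ for which $f_\lambda$ is fixed by all equivariant automorphisms of $Z_x$ form the root lattice of a root system [K96]. Its simple roots are the spherical roots of $Z_x$, some of them doubled [L2, Theorem 2].

Each of these simple roots has the form $\sum_{\alpha\in S(x)}m_\alpha\bar\alpha$ with $m_\alpha\in\mathbb N$. Let $\Sigma(x)$ be the set of corresponding affine functions $\sum m_\alpha\alpha$, and let $W(x)$ be the reflection group they generate. Put
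$$\Sigma=\bigcup_{x\in P}\Sigma(x),\qquad F_\sigma=P\cap\{\sigma=0\}.$$
Let $\mathrm{Aff}$ be the group of affine functions on $P$ whose gradient lies in the dual lattice $\Lambda^\vee$. Let $L^\bullet$ be the complex of $D$-modules, in degrees $0$ and $1$,
$$\mathrm{Aff}\longrightarrow\mathbb Z^\Sigma,\qquad f\mapsto(\langle\bar\sigma,\nabla f\rangle)_{\sigma\in\Sigma}.$$

**Theorem B.** *Every admissible triple determines a class $o\in\mathbb H^3(D,L^\bullet)$. The set $\mathcal M(P,\Lambda,D)$ is empty if $o\ne0$, and is a torsor under $\mathbb H^2(D,L^\bullet)$ if $o=0$.*

Let $T_\Lambda\subset T$ be the common kernel of the characters in $\Lambda$. Put $A=T/T_\Lambda$ and $B=\mathcal N_D/T_\Lambda$, so that
$$1\to A\to B\to D\to1$$
is exact. A *section* always means a homomorphic section.

Let $D_\sigma$ be the stabilizer of $\sigma\in\Sigma$. For $d\in D_\sigma$, put $\varepsilon_\sigma(d)=-1$ in the following two cases, and $\varepsilon_\sigma(d)=1$ otherwise:

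- $\sigma=\alpha_1+\dots+\alpha_n$ has support of type $\mathsf A_n$ with $n\ge3$ odd, and $d$ reverses this chain;
- $\sigma\in S$, and $d$ moves a facet of $P$ which contains $F_\sigma$ and whose inward normal is positive on $\bar\sigma$.

This is a character of $D_\sigma$; for the second case see the proof of Lemma 4. Define a character of $B_{D_\sigma}$ by
$$\hat\sigma(tc)=\bar\sigma(t)\,\varepsilon_\sigma(c)\qquad(t\in T,\ c\in\mathcal C_{D_\sigma}).$$
It is well defined because $\bar\sigma$ is $D_\sigma$-invariant and trivial on $J$ and on $T_\Lambda$.

**Theorem C.** *Let $(P,\Lambda,D)$ be admissible with $D$ finite. Then $\mathcal M(P,\Lambda,D)$ is in bijection with the $A$-conjugacy classes of sections $s:D\to B$ satisfying*
$$\hat\sigma(s(d))=1\qquad\text{for all }\sigma\in\Sigma,\ d\in D_\sigma.$$
*Two such quadruples $(P,\Lambda,D,s)$ give isomorphic unmarked manifolds if and only if they are conjugate under $\mathcal N$.*

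## 3. Proof of Lemma 1

We use Kostant's cyclic elements [Kos]. For each component $C$ put $e_C=\sum_{\alpha\in C}e_\alpha$. Let $e_C'$ be its complex conjugate with respect to $\mathfrak k$. A difference of two simple roots is not a root, so $[e_C,e_C']$ is a multiple of $\sum_{\alpha\in C}n_\alpha\bar\alpha=0$. Thus the real and imaginary parts of all the $e_C$ commute. Their centralizer $T'\subset K_{sc}$ is therefore connected, and it contains the centre.

Choose $b\in\mathcal A$ at which, for each $C$, all $\alpha\in C$ take the same value. This is an interior point. The automorphism $\theta=\theta_b$ multiplies each $e_C$ by a scalar, so it preserves $T'$.

The fixed space of $\theta$ in $\mathfrak k$ is $\mathfrak a$, which meets $\mathrm{Lie}\,T'$ in $0$. Every automorphism of a non-zero compact semisimple Lie algebra has a non-zero fixed vector. Hence $T'$ is a torus, and $g\mapsto g\theta(g)^{-1}$ maps $T'$ onto itself.

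Let $\pi=(z,v)\in\Pi$. Choose $g_1\in T'$ with $zg_1\theta(g_1)^{-1}=1$. Choose $g_2\in\mathfrak z$ with $v_0:=v+(1-\tau)g_2\in\mathfrak z^\tau$. Then $g=(g_1,g_2)$ satisfies
$$\pi\,(g*\exp b)=\exp(b+v_0).$$
So $\mathrm{Ad}(g)$ commutes with $\theta$ and preserves $\mathfrak a$. The equation in (1) therefore holds with $\gamma(b+y)=b+v_0+\mathrm{Ad}(g)y$.

That equation implies $\mathrm{Ad}(g)\mathfrak g_\alpha=\mathfrak g_{\alpha\circ\gamma^{-1}}$. Thus $\gamma$ permutes the alcoves, and it preserves $\mathcal A$ since $\gamma b$ is interior to $\mathcal A$. As $g$ fixes each $e_C$, it permutes the $e_\alpha$. This proves that $\mathcal C\to\Omega$ is onto. The group $\mathcal C$ is a subquotient of $T'\times\mathfrak z\times\Pi$, so it is abelian.

Since $\mathcal A$ is a fundamental domain, $\gamma$ depends only on the class of $\pi$ in $\Omega$. If $\pi=1$, then $g$ stabilizes $\exp b$, so $g\in\exp\mathfrak a$. This gives exactness. Finally, $\Omega$ is finitely generated of rank $\dim\mathfrak z^\tau$, and the vectors $v_0$ span $\mathfrak z^\tau$. So the action is proper. ∎

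## 4. Manifolds for the universal cover

A *$\tilde K$-space* is a quasi-Hamiltonian $\tilde K$-manifold $N$ on which $\Pi^\tau$ acts trivially. Let $m_+:N\to\mathcal A$ be its invariant momentum map. We use three known local results.

**(F1) Cross-sections** ([AMM], [Mei], [K24, §2.3]). Let $U$ be a small neighbourhood of $x$ in $\mathcal A$. The assignment $N\mapsto m^{-1}(K_x*\exp U)$, with momentum map $\mu=\log(m\exp(-x))$, is an equivalence from $\tilde K$-spaces over $U$ to Hamiltonian $K_x$-manifolds over $U-x$. The 2-form is corrected by the pull-back of a form on $\mathfrak k_x$ that depends only on the bracket and the scalar product.

The factor $\mathfrak z$ causes no difficulty here. For $\mathfrak z^\tau$ the axioms are those of an ordinary Hamiltonian action. The orthogonal complement $\mathfrak z'$ of $\mathfrak z^\tau$ in $\mathfrak z$ acts simply transitively on itself by twisted conjugation, so it splits off from $N$ as a direct factor.

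**(F2) Local models** ([Sj], [L1], [K11, §2]). A closed equivariant embedding into a unitary representation makes $Z_x$ a multiplicity free Hamiltonian $K_x$-manifold. Its momentum image is its weight cone, and its lattice is $\Lambda$. Near an orbit in the zero level, every multiplicity free Hamiltonian manifold is isomorphic to such a model, and the germ is determined by the cone and the lattice. The invariant momentum map identifies the orbit space of the model with the cone. Over a relative interior point of the cone, the momentum fibre is an $A$-torsor.

For $y$ in the relative interior $P^\circ$, we write $Q_y=m^{-1}(\exp y)$ for this torsor. An automorphism $\phi$ acts on $Q_y$ by an element $\phi(y)\in A$.

Let $\mathcal F$ be the sheaf of smooth functions $f$ on $P$ such that, at every point $x$,

- the Taylor series of $f$ is $W(x)$-invariant in degrees $\ge2$, and
- $\langle\bar\sigma,\nabla f(x)\rangle\in\mathbb Z$ for all $\sigma\in\Sigma(x)$.

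**(F3) Automorphisms** ([K11], [K24, §§1.3, 2.6]). For $y$ near $x$ one has $\Sigma(y)=\{\sigma\in\Sigma(x):\sigma(y)=0\}$. The sheaf of automorphisms consists of the maps to $A$ which are locally of the form $\exp\nabla f$ with $f\in\mathcal F$. Thus it equals $\mathcal F/\mathrm{Aff}$.

Knop states this in terms of closed, formally $W(x)$-equivariant maps whose value at each $x$ is killed by the roots at $x$. The Poincaré lemma gives the form above.

If $\sigma\in\Sigma(y)$ vanishes at $x\in P$, then by (F3) the condition $\sigma\in\Sigma(z)$ is locally constant for $z\in[x,y]$. Hence $\Sigma(x)=\{\sigma\in\Sigma:\sigma(x)=0\}$.

Let $\mathcal O\subset\mathcal F$ be the sheaf of rings of functions whose entire Taylor series at each $x$ is $W(x)$-invariant. It contains all radial bump functions of small support, so it is fine. There is an exact sequence
$$0\to\mathcal O\to\mathcal F\xrightarrow{\ \nu\ }\bigoplus_{\sigma\in\Sigma}\mathbb Z_{F_\sigma}\to0,\qquad\nu_\sigma(f)=\langle\bar\sigma,\nabla f\rangle|_{F_\sigma}.\tag{2}$$
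Surjectivity on stalks follows by taking $f$ linear, since the gradients of the elements of $\Sigma(x)$ are linearly independent.

**Proposition 3.** *Connected multiplicity free $\tilde K$-spaces $N$ with proper momentum map are classified by spherical pairs $(P,\Lambda)$. Moreover $N/\tilde K\cong P$ and $\mathrm{Aut}\,N=\mathcal F(P)/\mathrm{Aff}$.*

*Proof.* The map $N/\tilde K\to\mathcal A$ is proper. By (F1) and (F2), it maps a neighbourhood of each point homeomorphically onto a convex set. By the local-to-global convexity theorem [BK], it is a homeomorphism onto a closed convex set $P$. The lattice is locally constant, hence constant. So we obtain a spherical pair.

Conversely, fix a spherical pair. By (F1)–(F3), its realizations over open subsets of $P$ form a gerbe with band $\mathcal F/\mathrm{Aff}$. The faces $F_\sigma$ are convex and form a locally finite family. So (2) gives $H^i(P,\mathcal F)=0$ for $i>0$. The constant sheaf $\mathrm{Aff}$ is also acyclic. Hence $H^1$ and $H^2$ of the band vanish, and there is exactly one global realization up to isomorphism. Its momentum map is proper because $P$ is closed. The formula for $\mathrm{Aut}\,N$ follows from $H^1(P,\mathrm{Aff})=0$. ∎

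## 5. Descent: proof of Theorem B

The covering $M\times_K\tilde K$ of $M$ is a quasi-Hamiltonian $\tilde K$-manifold with proper momentum map. It has deck transformations $\rho(\pi)$, $\pi\in\Pi$. These commute with $\tilde K$, preserve the 2-form, and satisfy
$$m\circ\rho(\pi)=\pi m,\qquad \rho(\pi\tau(\pi)^{-1})=\text{the action of }\pi\in\tilde K.\tag{3}$$
In particular $\Pi^\tau\subset\tilde K$ acts trivially. Since $\tilde K$ is connected, the stabilizer $\Delta\subset\Pi$ of a marking $N$ is the preimage of a subgroup $D\subset\Omega$.

We have $M=N/\Delta$ and $M/K=(N/\tilde K)/D$. Since $D$ acts properly on $\mathcal A$, the reductions of $N$ are finite. Proposition 3 now gives the admissible triple $(P,\Lambda,D)$.

Conversely, take an admissible triple and let $N$ realize $(P,\Lambda)$. Suppose $\rho$ is an action of $\Delta$ on $N$ that commutes with $\tilde K$, preserves the 2-form and satisfies (3). It is free and proper, since $\Delta$ acts freely and properly on $\tilde K$. By (3), $N/\Delta$ is a quasi-Hamiltonian $K$-manifold. It is compact because its orbit space is $P/D$. So $\mathcal M(P,\Lambda,D)$ is the set of such actions modulo conjugation by $\mathrm{Aut}\,N$.

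Let $\tilde E$ be the group of equivariant, form-preserving diffeomorphisms $\phi$ of $N$ with $m\circ\phi=\pi m$ for some $\pi\in\Delta$. Every $\pi\in\Delta$ occurs, by the uniqueness in Proposition 3. Let $E$ be the quotient of $\tilde E$ by the central subgroup given by the action of $\Pi\subset\tilde K$. We obtain an exact sequence
$$1\to\mathrm{Aut}\,N\to E\to D\to1.\tag{4}$$
The actions $\rho$ satisfying (3) are precisely the sections of (4).

Let $y\in P^\circ$ and $p\in Q_y$, and suppose that $\phi\in\tilde E$ lies over an element $\pi$ fixing $y$. There is a pair $(g,\pi)$ as in (1) with $g\phi(p)=p$. Its class $\mathrm{ev}_p(\phi)\in B$ is uniquely determined by the class of $\phi$ in $E$.

Because $\phi$ commutes with $\tilde K$, the map $\mathrm{ev}_p$ is a homomorphism. On $\mathrm{Aut}\,N$ it is $\phi\mapsto\phi(y)^{-1}$. If $\phi_1$ lies over $\pi_1$, and $(g_1,\pi_1)$ satisfies (1), then
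$$\mathrm{ev}_{g_1\phi_1(p)}(\phi_1\phi\phi_1^{-1})=g_1\,\mathrm{ev}_p(\phi)\,g_1^{-1}.\tag{5}$$
This formula also applies to a deck transformation $\phi_1$ between two markings. It shows that the action of $D$ on $\mathrm{Aut}\,N=\mathcal F(P)/\mathrm{Aff}$ defined by (4) is the natural one.

Let $o\in H^2(D,\mathrm{Aut}\,N)$ be the class of (4). Sections exist if and only if $o=0$. In that case their conjugacy classes form a torsor under $H^1(D,\mathrm{Aut}\,N)$.

It remains to identify these groups. The action of $D$ on $P$ is proper and cocompact, so there is a compactly supported $h\in\mathcal O(P)$ with $\sum_d d\cdot h=1$. The map
$$(f_d)_{d\in D}\mapsto\sum_d(d\cdot h)f_d$$
exhibits $\mathcal O(P)$ as a direct summand of a coinduced module. Hence $\mathcal O(P)$ has no higher cohomology.

The complex $[\mathrm{Aff}\to\mathcal F(P)]$ has cohomology $\mathrm{Aut}\,N$, in degree one. By (2) it surjects onto $L^\bullet$ with kernel $\mathcal O(P)$, also in degree one. Therefore
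$$H^i(D,\mathrm{Aut}\,N)\cong\mathbb H^{i+1}(D,L^\bullet)\qquad(i\ge1).$$
This proves Theorem B. ∎

## 6. Proof of Theorem C

Now $D$ is finite, so $P$ is a polytope. Let $y_0$ be its barycentre. Fix $\sigma\in\Sigma$ and let $x$ be the barycentre of $F_\sigma$. The points $y_t=(1-t)y_0+tx$, for $0\le t<1$, lie in $P^\circ$ and are fixed by $D_\sigma$. For $\phi\in E_{D_\sigma}$ put
$$u_t(\phi)=\hat\sigma(\mathrm{ev}_p(\phi)),\qquad p\in Q_{y_t}.$$
By (5) this does not depend on $p$. It is multiplicative in $\phi$ and continuous in $t$.

**Lemma 4.** *For every $\phi\in E_{D_\sigma}$ we have $\lim_{t\to1}u_t(\phi)=1$.*

*Proof.* By (F3) the assertion holds for automorphisms defined near $x$. So it suffices to construct, for each $d\in D_\sigma$, one lift $\phi_0$ defined near $x$ with $u_t(\phi_0)=1$.

*Step 1: an algebraic lift.* Let $(g,\pi)$ represent a lift $c\in\mathcal C$ of $d$. Put $G=K_x^{\mathbb C}$ and $Z=Z_x$. Conjugation by $g$ is an automorphism of $G$ of finite order $r$. It preserves the pinning $(e_\alpha)_{\alpha\in S(x)}$ and the weight monoid of $Z$. By [L1] there is an automorphism $\psi$ of the variety $Z$ with
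$$\psi(lz)=(glg^{-1})\psi(z)\qquad(l\in G).$$
The element $\psi^r$ lies in the diagonalizable group $\mathrm{Aut}^G(Z)$, which is canonically the product of a compact group and a real vector group. Dividing $\psi$ by the $r$-th root of the vector component of $\psi^r$, we may assume that $\psi^r$ lies in the compact factor.

Then $\psi$ and $K_x$ lie in a compact group acting on $Z$. Embed $Z$ into a unitary representation of this group. Now $\psi$ is symplectic and $\mu\circ\psi=\mathrm{Ad}(g)\circ\mu$. By (F2), we may identify the cross-section of $N$ near $x$ with an open subset of $Z$. By (F1), the formula
$$\phi_0(hp)=hg^{-1}\psi(p)\qquad(h\in\tilde K,\ p\in Z)$$
defines a lift of $d$ near $x$.

*Step 2: reduction to a scalar.* Write $f_\sigma$ for $f_{\bar\sigma}$. Since $d$ fixes $\sigma$, we have $f_\sigma\circ\psi=\kappa f_\sigma$ for a constant $\kappa$.

Let $y\in P^\circ$ be fixed by $d$ and close to $x$, and let $p\in Q_y$. Then $\mathrm{ev}_p(\phi_0)=ac$, where $a\in A$ is defined by $a\psi(p)=p$.

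Suppose $y-x$ is rational. Mumford's shifting argument (see [Sj]) shows that $f_{n(y-x)}(p)\neq0$ for some $n>0$. Since $y-x$ is interior to the weight cone, every regular Borel eigenfunction divides a power of this one. Hence $f_\sigma$ is defined and non-zero at $p$. Evaluating $f_\sigma$ on $a\psi(p)=p$ gives $\bar\sigma(a)=\kappa^{\pm1}$, where the exponent depends only on sign conventions.

By continuity the same formula holds without the rationality assumption. It therefore suffices to prove $\kappa=\varepsilon_\sigma(d)$.

*Step 3: computation of $\kappa$.* Let $G/H$ be the open orbit of $Z$. Then $G/N_G(H)$ has a wonderful compactification $X$ whose spherical roots are the gradients of the elements of $\Sigma(x)$ [K96]. The function $f_\sigma$ descends to $X$, and $\psi$ acts on $X$.

Let $X'\subset X$ be Luna's localization [Lu, §3.2], taken first at $\sigma$ and then at its support. This subvariety is canonically defined, so it is $\psi$-stable. It is a wonderful variety of rank one, with spherical root $\bar\sigma$, for the adjoint group whose simple roots form the support of $\sigma$. The function $f_\sigma$ restricts to a non-zero eigenfunction on $X'$. The colours moved by a root in the support correspond in $X$ and $X'$. We use the classification of such varieties [Akh; Was, Table 1].

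Suppose first that $d$ acts trivially on the support. Then $\psi|_{X'}$ is equivariant. By [L2, Theorem 2], $X'$ has a non-trivial equivariant automorphism only if $\sigma$ is a simple root or has type $b_n$ or $g_2$. The same theorem says that roots of the last two types are always doubled, so they do not occur in $\Sigma(x)$. Thus $\kappa=1$ unless $\sigma\in S$.

If $\sigma\in S$, then $X'=\mathbb P^1\times\mathbb P^1$ and $f_\sigma=(z_1-z_2)^{-1}$. So $\kappa=-1$ if $\psi$ exchanges the two colours moved by $\sigma$, and $\kappa=1$ otherwise.

The functionals $\lambda^\pm$ on $\Lambda$ of these two colours of $Z$ are distinct, since otherwise $\sigma$ would have been doubled. Both take the value $1$ on $\bar\sigma$. The functionals of all other Borel-stable prime divisors are $\le0$ on $\bar\sigma$ [L2, §3.2]. Together, all these functionals cut out the weight cone, which does not contain $-\bar\sigma$. Hence the cone has a facet whose inward normal is positive on $\bar\sigma$, and every such facet is defined by $\lambda^+$ or $\lambda^-$. The element $d$ moves such a facet exactly when it exchanges $\lambda^+$ and $\lambda^-$. So $\varepsilon_\sigma$ is a character and $\kappa=\varepsilon_\sigma(d)$.

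Now suppose that $d$ acts non-trivially on the support. Then $X'$ has type $d_n$ or $a_n$ with $n\ge2$. It has no non-trivial equivariant automorphisms, so $\psi|_{X'}$ is the unique map compatible with the pinned diagram automorphism. All pinnings are conjugate under the torus, so we may use the standard one.

- In type $d_n$, we have $X'=\mathbb P^{2n-1}$ and $f_\sigma=z_{2n}^2/\sum z_iz_{2n+1-i}$. The map $\psi$ exchanges $z_n$ and $z_{n+1}$. Hence $\kappa=1$.
- In type $a_n$, we have $X'=\mathbb P^n\times(\mathbb P^n)^*$ and $f_\sigma=v_n\xi_0/\sum_{i=0}^n v_i\xi_i$. The map $\psi$ sends $(v,\xi)$ to $(v',\xi')$, where $v_i'=(-1)^i\xi_{n-i}$ and $\xi_i'=(-1)^iv_{n-i}$. Hence $\kappa=(-1)^n$.

In both cases $\kappa=\varepsilon_\sigma(d)$. ∎

By Lemma 4 we can write $u_t(\phi)=e^{2\pi i\,r(t)}$ with a unique continuous function $r$ that tends to $0$ as $t\to1$. Put $r_\sigma(\phi)=r(0)$. This defines a homomorphism
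$$r_\sigma:E_{D_\sigma}\to\mathbb R,\qquad e^{2\pi i\,r_\sigma}=\hat\sigma\circ\mathrm{ev},$$
where $\mathrm{ev}=\mathrm{ev}_p:E\to B$ for a fixed $p\in Q_{y_0}$.

A homomorphism to $\mathbb R$ vanishes on finite subgroups. So for every section $\tilde s$ of (4), the section $s=\mathrm{ev}\circ\tilde s$ satisfies the conditions of Theorem C. We show that each such $s$ has a lift $\tilde s$, unique up to conjugation by $\ker(\mathrm{ev})$.

Functions in $\mathcal F(P)$ can be altered freely near $y_0$. Hence $\mathrm{ev}$ maps $\mathrm{Aut}\,N$ onto $A$, and its kernel is
$$\mathcal F_0=\{f\in\mathcal F(P):f(y_0)=0,\ \nabla f(y_0)=0\}.$$
By (2), the map $\nu:\mathcal F_0\to\mathbb Z^\Sigma$ is onto, and its kernel is a real vector space. Since $D$ is finite, Shapiro's lemma gives
$$H^i(D,\mathcal F_0)\cong\bigoplus_{\sigma\in\Sigma/D}H^i(D_\sigma,\mathbb Z)\qquad(i\ge1).\tag{6}$$
For $\phi=\exp\nabla f$ we have $r(t)=\nu_\sigma(f)-\langle\bar\sigma,\nabla f(y_t)\rangle$. So $r_\sigma=\nu_\sigma$ on $\mathcal F_0$.

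Let $s$ satisfy the conditions of Theorem C. Then $E'=\mathrm{ev}^{-1}(s(D))$ is an extension of $D$ by $\mathcal F_0$. Under (6), the $\sigma$-component of its class is the push-out of $E'_{D_\sigma}$ along $\nu_\sigma$. The condition on $s$ says that $r_\sigma$ is integer-valued on $E'_{D_\sigma}$. Since $r_\sigma$ extends $\nu_\sigma$, the push-out splits. Hence $E'$ splits.

The splitting is unique up to conjugation, because (6) gives $H^1(D,\mathcal F_0)=0$. Since $\mathrm{Aut}\,N\to A$ is onto, we obtain the asserted bijection. The statement on unmarked manifolds follows from (5). ∎

## 7. Cohomogeneity one

### Proof of Proposition 2

A line in $\mathcal A$ is parallel to $\mathfrak z^\tau$. Any non-zero $\omega\in\Xi\cap\mathfrak z^\tau$ is a character of every $K_x$, so $\mathbb C^\times$ is a local model.

For a segment with midpoint $y$, put
$$u_\alpha=\min_P\alpha=\alpha(y)-\tfrac\ell2|\langle\bar\alpha,\omega\rangle|.$$
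The segment lies in $\mathcal A$ and has the given $S^c$ exactly when $u_\alpha>0$ on $S^c$ and $u_\alpha=0$ elsewhere. The values $\alpha(y)$ determine $y$ modulo $\mathfrak z^\tau$. They are subject only to the relations $\sum_{\alpha\in C}n_\alpha\alpha(y)=1$, which are the stated equations.

For a given $\ell$, these equations have a positive solution exactly when $\ell\|\omega\|_C=1$ on the components missing $S^c$ and $\ell\|\omega\|_C<1$ on the others. This gives the criterion. ∎

### Proof of Theorem A

Identify $A$ with $U(1)$ by means of $\omega$. The group $B$ is generated by $A$ and the image of the abelian group $\mathcal C_D$. An element of $\mathcal C_D$ centralizes $A$ if it preserves the orientation of $P$, and inverts $A$ otherwise.

**Lines.** Here $\Sigma=\emptyset$, $B$ is abelian, and $D\cong D_0\times\mathbb Z$. The maps $\mathrm{ev}_p$ identify $E_{D_0}$ with $C^\infty(P,B_{D_0})$, since both groups are extensions of $D_0$ by $C^\infty(P,A)$.

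As $A$ is divisible, $B_{D_0}\to D_0$ has exactly $|D_0|$ sections. The sections of $E_{D_0}$ are the corresponding constant maps.

By (5), any lift $\phi_1\in E$ of the generator of $\mathbb Z$ acts on $E_{D_0}$ by translating the argument. So it commutes with each of these sections. Any two choices of $\phi_1$ are conjugate under $\mathrm{Aut}\,N$, because every smooth real function on $\mathbb R$ has the form $f(t+1)-f(t)$. Since $\mathrm{Aut}\,N$ centralizes $E_{D_0}$, we obtain $|\mathcal M|=|D_0|$, as claimed.

**Segments.** Here $D$ is finite, and we apply Theorem C. If $Z_{X_i}$ is a vector space, the scalars are automorphisms, so $\Sigma(X_i)=\emptyset$. Otherwise its equivariant automorphism group has order $k_i$. Then $\Sigma(X_i)=\{\sigma_i\}$ with $\bar\sigma_i=\pm k_i\omega$, and $D_{\sigma_i}=D_0$.

Put $\varepsilon_i=\varepsilon_{\sigma_i}$ if $k_i\neq0$, and $\varepsilon_i=1$ if $k_i=0$. Note two facts:

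- $\omega^{k}$ is trivial on $J$.
- $\varepsilon_i\ne1$ only if the local model is $a_r$ with $r\ge3$ odd. In that case $k_i=1$.

For a character $\chi$ of $\mathcal C_D$ extending $\omega|_J$, put $s_\chi(d)=\chi(c)^{-1}c\in B$, where $c\in\mathcal C_D$ lifts $d$. When $s_\chi$ is a section, the conditions of Theorem C read
$$\chi^{k_i}=\varepsilon_i\quad\text{on }\mathcal C_{D_0},\qquad i=1,2.\tag{7}$$

*Case 1: $D=D_0$.* Then $B$ is abelian, and $\chi\mapsto s_\chi$ is a bijection onto the set of sections. If (7) is solvable, its solutions form a torsor under $\mathrm{Hom}(D/D^k,U(1))$. This gives the stated count. Solvability is decided as follows.

- If $k=0$, there is no condition.
- If $k=2$, we must extend the quadratic character $\omega|_J$ to a quadratic character of $\mathcal C_D$. This is possible exactly when $\omega$ is trivial on $J\cap\mathcal C_D^{\,2}$, that is, when (E1) fails.
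- If $k=1$, say $k_1=1$, then $\chi=\varepsilon_1$ is forced. It is a solution unless $k_2=1$ and $\varepsilon_1\ne\varepsilon_2$.

*Case 2: some $d_1\in D$ reverses $P$.* Let $c_1\in\mathcal C$ lift $d_1$. It inverts $A$ and centralizes $J$, so $\omega|_J$ is quadratic.

Every section is $A$-conjugate to one with $s(d_1)=c_1$. Such a section takes values in the centralizer of $c_1$, which is generated by $-1\in A$ and the image of $\mathcal C_D$. So every section is conjugate to some $s_\chi$ with $\chi^2=1$, and each such $s_\chi$ is a section. Two of them are conjugate exactly when the characters agree up to the sign character of $D/D_0$.

- If $k=0$ or $k=2$, then (7) is automatic. Quadratic extensions $\chi$ exist exactly when (E1) fails. They then give $\frac12[D:D^2]=[D_0:D^2]$ classes.
- If $k=1$, then $\varepsilon_1=\varepsilon_2$ by symmetry, and $\chi$ must be a quadratic character of $D$ extending $\varepsilon_1$. There is one class if $\varepsilon_1(d_1^2)=1$, and none otherwise.

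*The remaining sign conditions.* These concern diagrams with two homogeneous ends, one of type $a_r$ with $r\ge3$ odd. There are five such families in [KP, Table 8.3]. Recall that $\Omega$ acts on an untwisted component of $S$ through the centre of the corresponding simply connected group.

1. $\mathsf A_n^{(1)}(aa)$. The centre acts by rotations, which never reverse a chain. So $\varepsilon_1=\varepsilon_2=1$.
2. $\mathsf C_n^{(1)}(ad)$. The other end is $\frac12d_2$, with $k_2=2$. So there is no further condition.
3. $\mathsf D_n^{(1)}(aa)$. Both ends are $a_{n-1}$, so $n$ is even. The centre is a Klein four-group acting simply transitively on the four extremal nodes. An element preserving both chains reverses both or neither, and squares act trivially. So both conditions hold.
4. $\mathsf A_{2n-1}^{(2)}(a_3c)$. The other end is $c_{n-1}$. It has $k_2=1$ for $n\ge4$, whereas $c_2=b_2$ has $k_2=2$.
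5. $\mathsf D_{n+1}^{(2)}(ad)$. The ends are $a_{n-1}$ and $d_2$, and $k_2=1$.

In the last two families the ends have different types, so $D=D_0$. Moreover $\varepsilon_2=1$, and the non-trivial diagram automorphism reverses the chain of type $\mathsf A$. This gives exactly (E2).

**The case $\tau=1$.** The diagrams in (E2) are twisted, so only (E1) has to be excluded. In (E1) we have $\omega^2=1$ on $J$. Hence $\omega(c^2)$ depends only on the image $z\in D\subset\Pi$ of $c$, and $z^2=1$.

By §3 we may take $c=(g,z)$ with $g\in T'$ and $\theta(g)=zg$. Since $\omega\in\Xi$, we have $\omega(z)=1$. So it suffices to find, in each simple factor where $z\ne1$, such a $g$ with $\omega(g^2)=\omega(z)$. By [Kos], $\theta$ acts on $T'$ as a Coxeter element. Let $h$ be its order.

- In $SU(2n)$, take $g=\mathrm{diag}(i,-i,\dots,i,-i)$. Then $g^2=z$.
- In type $\mathsf D_n$ with $n$ odd, the Coxeter element negates the last coordinate vector $v$. Take $g=\exp(v/2)$. Then $g^2=z$.
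- In the other types with a central involution, $\theta^{h/2}$ is inversion. Hence $g^2=z^{h/2}$. This equals $z$ except in types $\mathsf B_n$ and $\mathsf C_n$ with $n$ even, where $g^2=1$.

In these last two cases we need $\omega(z)=1$ in the given factor. The component of $\omega$ is fixed or negated by the linear part of the action of $z$.

In type $\mathsf B_n$ this linear map changes the sign of one coordinate. So some coordinate of $\omega$ vanishes, and all its coordinates are integers. In type $\mathsf C_n$ the map is $(x_i)\mapsto(-x_{n+1-i})$. As $n$ is even, the coordinate sum of $\omega$ is even. In both cases $\omega(z)=1$.

**The case of simple $K$ and $\tau\ne1$.** Here $J=Z(\tilde K)^\tau/\Pi^\tau$, $|Z(\tilde K)^\tau|\le2$ and $|\Omega|=|\Pi^\tau|$. So $J=1$ or $\Omega=1$. Either of these excludes (E1). ∎

### Forgetting the marking

Triples are identified under $\Omega$. It remains to describe how the stabilizer of $P$ in $\Omega$ acts on $\mathcal M(P,\mathbb Z\omega,D)$.

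The subgroup $D$ acts trivially. So does every element preserving the orientation of $P$, since its lifts to $\mathcal C$ centralize $B$. Thus distinct members of $\mathcal M(P,\mathbb Z\omega,D)$ are non-isomorphic manifolds, unless $P$ is reversed by an element of $\Omega$ but by no element of $D$. In that situation we are in Case 1, and the only identification is that of $\chi$ with $\chi^{-1}$.

## 8. Examples

**Failure of uniqueness.** Let $K=SO(3)\times SU(2)$ and $\tau=1$. Let $N=S^2\times S^4$ be the product of the conjugacy class of trace zero with the spinning 4-sphere. Take $D=D_0=\mathbb Z/2$. Here $k=0$, so Theorem A gives two manifolds with the same triple. They are
$$\mathbb{RP}^2\times S^4\qquad\text{and}\qquad(S^2\times S^4)/(\mathbb Z/2).$$
In the second, the generator acts antipodally on $S^2$ and by $-1\in SU(2)$ on $S^4$.

**Exception (E1).** Let $\tilde K=SU(2)\times\mathbb C$, with
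$$\tau(g,v)=(g,iv),\qquad \Pi=\{((-1)^{a+b},\,a+bi):a,b\in\mathbb Z\}.$$
Then $K\cong U(2)\times U(1)$, $\Pi^\tau=1$ and $\Omega=\mathbb Z/2$. Take $P=\mathcal A$, let $\omega$ be the fundamental weight of $SU(2)$, and take $D=\Omega$. Then $k=0$ and $D$ reverses $P$.

The element $\pi=(-1,1)$ has a lift $c\in\mathcal C$ with $g=(j,-\frac{1+i}2)$, where $j^2=-1$. Thus $c^2=-1\in SU(2)$ and $\omega(c^2)=-1$. This admissible triple is not realized.

**Exception (E2).** Let $K$ be $PSU(2n)$ with $n\geq4$, or $PSO(2n+2)$ with $n\ge4$ even, and let $\tau$ be the outer involution. Then $\Omega=\mathbb Z/2$ acts by the non-trivial diagram automorphism. The weights of the diagrams in (E2) lie in the root lattice and are invariant under $\Omega$. So $D=\Omega$ gives admissible triples that are not realized, although $K$ is simple.
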